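\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\calclayout

\begin{document}
\title{Metaplectic Categories, Half-Braidings and Property F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafson, Rowell and Ruan proved that for odd $N$ every $N$-metaplectic modular category has property $F$, that is, all of its braid group representations have finite image. We give a short proof that starts from the fusion rules. Once the boson is condensed, the naturality of a half-braiding forces the braid generators to normalize a Heisenberg group that is finite modulo scalars and whose span contains them. The generators therefore have finitely many conjugates, and so generate a finite group. The proof uses no classification, no quantum groups, no associativity or braiding coefficients and no reduction to group-theoretical categories.
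\end{abstract}
\maketitle

\section{Introduction}

Metaplectic modular categories, the unitary modular categories that share their fusion rules with $SO(N)_2$, are a basic test case for the conjecture of Naidu and Rowell \cite{NR} that weakly integral braided fusion categories have finite braid group images. Rowell and Wenzl \cite{RW} settled the case of $SO(N)_2$ itself, using the representation theory of $U_q'\mathfrak{so}_n$. Gustafson, Rowell and Ruan \cite[Section 4]{GRR} then treated all $N$-metaplectic categories with $N$ odd. They produce enough Galois conjugates and twists of $SO(N)_2$ to exhaust the classification in \cite{ACRW}, and then apply \cite{RW}. A second proof is contained in the theorem of Green and Nikshych \cite{GN} on weakly group-theoretical categories, whose method was recently extended to mapping class groups by Li and Ruan \cite{LR}. Even in the metaplectic case, that proof forms the fiber product of a $G$-crossed braided category with its reverse, recognizes the equivariantization as a twisted double, invokes the finiteness theorem of Etingof, Rowell and Witherspoon \cite{ERW}, and then controls the scalars lost along the way.

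In this article we prove the theorem of \cite{GRR} directly, without appealing to any earlier case of the conjecture. The only outside facts that we need are the construction of the de-equivariantization by a boson and Vafa's theorem that twists are roots of unity. Condensing the boson turns a spinor object into a simple object $M$ whose square is a sum of invertible objects $a$. Passing $a$ from one copy of $M$ to the next defines operators $u_i(a)$ on $M^{\ot n}$. Naturality and Schur's lemma show that the braid generator $R_i$ conjugates $u_{i+1}(a)$ to a multiple of $u_i(a)u_{i+1}(a)$, and everything else follows from this relation.

The idea of proving finiteness by normalizing a Heisenberg group is not new. It comes from the work of Goldschmidt and Jones \cite{GJ} and of Galindo and Rowell \cite{GR} on Gaussian representations (see also \cite{HNW,GKRZ}), and it is the last step of \cite{RW}. In physics it appears as the action of braids on the Wilson operators of twist defects \cite{BJQ}, and it is verified from explicit Tambara--Yamagami matrices in \cite{ZY}. An explicit description of the braid representations coming from centers of Tambara--Yamagami categories is given in the last section of \cite{GN}. The condensation step is the one used in \cite{ACRW}. Our contribution is to obtain both the Heisenberg relations and the normalizing property from naturality, so that the braiding never has to be computed or identified with a known one.

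\section{Preliminaries}\label{prelim}

All categories are over $\CC$, and we suppress associativity and unit constraints. Our general reference is \cite{EGNO}.

\subsection{Braid group images}
An object $V$ of a braided fusion category $\mcC$ gives homomorphisms $\rho_V:\mcB_n\to\Aut(V^{\ot n})$, in which the $i$th generator acts by $c_{V,V}$ on the factors $i$ and $i+1$. We call $V$ a \textbf{property F object} if $\rho_V(\mcB_n)$ is finite for all $n$. The category has \textbf{property F} if every object, simple or not, is a property F object.

If $\mcC$ is ribbon, its twist $\theta$ has finite order by Vafa's theorem \cite{Vafa}, \cite[Corollary 8.18.2]{EGNO}. For simple $V$ we have $c_{V,V}^2=\theta_V^{-2}\,\theta_{V\ot V}$, so $c_{V,V}$ has finite order as well.

We include the proofs of two standard lemmas. For the first, compare \cite[Lemma 2.1]{ERW}.

\begin{lemma}\label{cable}
If $X$ is a property F object and each simple object of $\mcC$ is a summand of a positive tensor power of $X$, then $\mcC$ has property F.
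\end{lemma}

\begin{proof}
Write an object $V$ as a sum of simple objects $V_j\subset X^{\ot k_j}$. The pure braid group $\mcP_n$ preserves each of the finitely many summands $V_{j_1}\ot\cdots\ot V_{j_n}$ of $V^{\ot n}$. By naturality, a pure braid acts on this summand by the restriction of $\rho_X(\beta)$, where $\beta\in\mcB_{k_{j_1}+\cdots+k_{j_n}}$ is obtained by replacing the $i$th strand with $k_{j_i}$ parallel strands. Hence $\rho_V(\mcP_n)$ is finite, and it has finite index in $\rho_V(\mcB_n)$.
\end{proof}

The second is Dietzmann's lemma \cite[14.5.7]{Rob}.

\begin{lemma}\label{dietz}
Suppose a group $\Gamma$ is generated by a finite, conjugation-invariant set $T$, and that for some $k\geq1$ we have $t^k=1$ for all $t\in T$. Then $\Gamma$ is finite.
\end{lemma}

\begin{proof}
Write an element of $\Gamma$ as a shortest product of elements of $T$. If a letter $t$ occurred $k$ times, we could move these occurrences to the front, leftmost first, by the length-preserving rule $st=t(t^{-1}st)$, and then delete $t^k$. So the product has length less than $k|T|$.
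\end{proof}

\subsection{Boson condensation}\label{condensation}
A \textbf{half-braiding} on an object $M$ of a fusion category is a family of isomorphisms $e_V:M\ot V\to V\ot M$, natural in $V$, such that
\begin{equation}\label{half}
e_{V\ot W}=(\id_V\ot e_W)(e_V\ot\id_W).
\end{equation}

A \textbf{boson} in a braided fusion category $\mcC$ is an object $Z\not\cong\one$ with $Z\ot Z\cong\one$ and $c_{Z,Z}=\id$. In this case $\langle Z\rangle\cong\Rep(\ZZ_2)$, and the modules over the commutative algebra $\one\oplus Z$ form a fusion category $\mcD$, the de-equivariantization of $\mcC$. The free module functor $F:\mcC\to\mcD$ is a faithful tensor functor, so it preserves duals and Frobenius--Perron dimensions. It has the following two properties \cite[Sections 3.3 and 3.4]{DMNO}.
\begin{enumerate}
\item[(a)] It is left adjoint to the forgetful functor, so that
\[
\Hom_\mcD(F(V),F(W))\cong\Hom_\mcC(V,W\oplus (W\ot Z)).
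\]
\item[(b)] It is central. In particular, the braiding of $X\in\mcC$ with the objects underlying modules induces a half-braiding $e$ on $F(X)$, with $e_{F(X)}=F(c_{X,X})$.
\end{enumerate}

\section{Metaplectic Categories}\label{metaplectic}

\begin{definition}
Let $N>1$. A unitary modular category is \textbf{$N$-metaplectic} if its fusion rules are those of $SO(N)_2$.
\end{definition}

From now on $N$ is odd and $\mcC$ is $N$-metaplectic.

\subsection{Fusion rules}\label{rules}
The simple objects of $\mcC$ are self-dual. They are $\one$ and $Z$ of dimension $1$, the objects $Y_1,\dots,Y_{(N-1)/2}$ of dimension $2$, and $X$ and $X'$ of dimension $\sqrt N$. We need only the rules
\[
Z\ot Z\cong\one,\qquad Z\ot X\cong X',\qquad Z\ot Y_i\cong Y_i,\qquad X\ot X\cong\one\oplus\bigoplus_iY_i.
\]
They give $X\ot X'\cong Z\oplus\bigoplus_iY_i$. By Frobenius reciprocity $X'\subset X\ot Y_1\subset X^{\ot3}$, and then $Z\subset X\ot X'\subset X^{\ot4}$. Thus each simple object is a summand of a positive power of $X$.

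\subsection{Condensing $Z$}
The next lemma is known (see \cite{ACRW}), but it can be read off from the rules above.

\begin{lemma}\label{TY}
The object $Z$ is a boson. In the de-equivariantization $\mcD$ the object $M=F(X)$ is simple and self-dual, and
\[
M\ot M\cong\bigoplus_{a\in A}a,
\]
where $A$ is a group of $N$ pairwise non-isomorphic invertible objects. For each $a\in A$ we have $a\ot M\cong M\cong M\ot a$.
\end{lemma}

\begin{proof}
For simple $V$ the object $Z\ot V$ is simple, so $c_{V,Z}c_{Z,V}$ is a scalar $\chi(V)$. The double braiding of $Z$ with $X\ot X$ is the scalar $\chi(X)^2$. As $\one$ and $Y_1$ are both summands of $X\ot X$, we get $\chi(Y_1)=\chi(\one)=1$. Hence $\theta_{Y_1}=\theta_{Z\ot Y_1}=\theta_Z\theta_{Y_1}$, so $\theta_Z=1$. The scalar $c_{Z,Z}$ equals its trace $\theta_Z\dim(Z)=1$, so $Z$ is a boson.

By (a), $\End(M)$ is one-dimensional and $\End(F(Y_i))$ is two-dimensional. So $M$ is simple, and it is self-dual because $X$ is. Each $F(Y_i)$ is a sum of two simple objects whose Frobenius--Perron dimensions add up to $2$, and these must be invertible. Therefore $M\ot M\cong F(X\ot X)$ is a sum of $N$ invertible objects. For any invertible $a$, the objects $a\ot M$ and $M\ot a$ are simple and
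\[
\Hom(a\ot M,M)\cong\Hom(a,M\ot M)\cong\Hom(M\ot a,M).
\]
So $a$ occurs in $M\ot M$ at most once, and it occurs exactly when $a\ot M\cong M$, or equivalently $M\ot a\cong M$. The classes of such $a$ form a group.
\end{proof}

\section{Property F for Odd $N$}

\begin{theorem}\label{main}
For odd $N$, every $N$-metaplectic modular category has property F.
\end{theorem}

\begin{proof}
By Lemma \ref{cable} and subsection \ref{rules}, it suffices to show that $\rho_X(\mcB_n)$ is finite for each $n\geq2$. We work in $\mcD$, with $M$ and $A$ as in Lemma \ref{TY}. Let $e$ be the half-braiding on $M$ from (b), and put $R=e_M=F(c_{X,X})$, an automorphism of $M\ot M$ of finite order.

An unlabeled $\id$ means $\id_M$. For $f\in\End(M\ot M)$ we write $f_i$ for $f$ acting on the factors $i$ and $i+1$ of a tensor power of $M$. Since $F$ is faithful, $\rho_X(\mcB_n)$ is isomorphic to
\[
\Gamma=\langle R_1,\dots,R_{n-1}\rangle\subset\Aut(M^{\ot n}).
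\]
We write $f\sim g$ if $f$ is a nonzero scalar multiple of $g$. By Schur's lemma, any two isomorphisms with the same simple source and the same target are related in this way.

\smallskip
\emph{Step 1: a basis of $\End(M\ot M)$.}
This algebra is commutative of dimension $N$, because $M\ot M$ is multiplicity-free. For $a\in A$ choose isomorphisms $r_a:M\ot a\to M$ and $l_a:M\to a\ot M$, and put
\[
u(a)=(r_a\ot\id)(\id\ot l_a):\ M\ot M\to M\ot a\ot M\to M\ot M .
\]
Up to a scalar, $u(a)$ depends only on the isomorphism class of $a$. The product $u(a)u(b)$ has the same form, with the invertible object $b\ot a$ and the isomorphisms $r_a(r_b\ot\id_a)$ and $(\id_b\ot l_a)l_b$. Hence
\begin{equation}\label{product}
u(a)u(b)\sim u(ba),\qquad u(\one)\sim\id_{M\ot M}.
\end{equation}
In particular $u(a)^N$ is a nonzero scalar, and we rescale $r_a$ so that $u(a)^N=1$.

The $u(a)$ form a basis. To see this, let $\mathrm{coev}:\one\to M\ot M$ and $\mathrm{ev}:M\ot M\to\one$ exhibit the self-duality of $M$. The rotation
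\[
f\mapsto(\id\ot\id\ot\mathrm{ev})(\id\ot f\ot\id)(\mathrm{coev}\ot\id\ot\id)
\]
is linear, and it sends $u(a)$ to the composite $M\ot M\to a\to M\ot M$ of the nonzero morphisms that correspond to $l_a$ and $r_a$ under Frobenius reciprocity. This composite is a nonzero multiple of the projection onto $a$, and the $N$ projections are linearly independent.

\smallskip
\emph{Step 2: the braid action.}
Write $u_i(a)=u(a)_i$. We claim that in $\End(M^{\ot3})$
\begin{equation}\label{key}
R_1\,u_2(a)\,R_1^{-1}\sim u_1(a)u_2(a),\qquad
R_2\,u_1(a)\,R_2^{-1}\sim u_1(a)u_2(a)^{-1}.
\end{equation}
Naturality of $e$ with respect to $r_a$, together with \eqref{half}, gives
\[
R\,(\id\ot r_a)=(r_a\ot\id)\,e_{M\ot a}=(r_a\ot\id)(\id\ot e_a)(R\ot\id_a).
\]
Both $e_a$ and $l_ar_a$ are isomorphisms $M\ot a\to a\ot M$ of simple objects, so $e_a\sim l_ar_a$. Therefore
\[
R\,(\id\ot r_a)\sim u(a)\,(\id\ot r_a)(R\ot\id_a).
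\]
Tensor this on the right with $M$ and precompose with $\id\ot\id\ot l_a$. On the right-hand side $l_a$ slides past $R$, as they act on different factors. The result is $R_1u_2(a)\sim u_1(a)u_2(a)R_1$, which is the first relation.

Next, $e_{M\ot M}=R_2R_1$ by \eqref{half}. Naturality of $e$ with respect to $u(a)$ thus reads $R_2R_1u_2(a)=u_1(a)R_2R_1$, and so
\[
R_2^{-1}u_1(a)R_2=R_1u_2(a)R_1^{-1}\sim u_1(a)u_2(a).
\]
Since $R_2$ commutes with $u_2(a)$, the second relation follows.

\smallskip
\emph{Step 3: a Heisenberg group.}
Conjugate $u_2(a)u_2(b)\sim u_2(ba)$ by $R_1$. By \eqref{key} and \eqref{product} we obtain
\[
u_1(a)u_2(a)\,u_1(b)u_2(b)\sim u_1(ba)u_2(ba)\sim u_1(a)u_1(b)\,u_2(a)u_2(b).
\]
Cancelling the outer factors leaves $u_2(a)u_1(b)\sim u_1(b)u_2(a)$. Operators on disjoint pairs of factors commute, so all the $u_i(a)\in\Aut(M^{\ot n})$ commute up to scalars. It follows that
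\[
H=\{\lambda\,u_1(a_1)\cdots u_{n-1}(a_{n-1}):\lambda\in\CC^\times,\ a_i\in A\}
\]
is a group in which the scalars have finite index. Each $R_i$ commutes with $u_j(a)$ for $j\neq i\pm1$, and conjugates $u_{i\pm1}(a)$ into $H$ by \eqref{key}. As $R_i$ has finite order, $\Gamma$ normalizes $H$.

\smallskip
\emph{Step 4: finiteness.}
The set $S=\{h\in H:h^N=1\}$ is finite, since it meets each coset of $\CC^\times$ in at most $N$ elements. It contains all the $u_i(a)$ and is stable under conjugation by $\Gamma$. By Step 1 we can write $R=\sum_{a\in A}\kappa_au(a)$ with $\kappa_a\in\CC$. Then for every $\gamma\in\Gamma$
\[
\gamma R_i\gamma^{-1}=\sum_{a\in A}\kappa_a\,\gamma u_i(a)\gamma^{-1},\qquad \gamma u_i(a)\gamma^{-1}\in S .
\]
So the generators $R_i$ have only finitely many conjugates in $\Gamma$, and the order of each conjugate divides that of $R$. By Lemma \ref{dietz}, $\Gamma$ is finite.
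\end{proof}

The smallest cases show what the argument produces.

\smallskip
\textbf{$3$- and $5$-metaplectic categories.}
Take $n=3$ and $N=3$ or $5$. Fix a generator $a$ of $A\cong\ZZ_N$ and put $u_i=u_i(a)$. Up to scalars, conjugation by the braid generators is given by the following table.
\[
\begin{array}{c|cc}
 & u_1 & u_2\\ \hline
R_1 & u_1 & u_1u_2\\
R_2 & u_1u_2^{-1} & u_2
\end{array}
\]
If $u_1^ju_2^k$ is a scalar, then conjugating by $R_1$ shows that $u_1^k$ is a scalar, so $k\equiv j\equiv0\pmod N$. Hence $H/\CC^\times\cong\ZZ_N^2$, and $R_1$ and $R_2$ act on it by
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
So $\rho_X(\mcB_3)$ maps onto $SL_2(\ZZ_3)$ or $SL_2(\ZZ_5)$, respectively. The table is the same for all $N$-metaplectic categories. The data that distinguish them affect only the scalars in the relations and the coefficients $\kappa_a$, and the proof does not need the values of either.

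\section{Conclusions and Speculations}

The proof did not use modularity, and it used unitarity only to know that $\dim(Z)=1$. A fusion category with the rules of $SO(N)_2$ is weakly integral, so it has a spherical structure with positive dimensions \cite[Propositions 8.23 and 8.24]{ENO}. The same argument therefore proves property F for every braided fusion category with these rules, for $N$ odd. Steps 1--4 need even less. They apply to any simple self-dual object $M$ of a fusion category such that $M\ot M$ is a sum of invertible objects, with any half-braiding for which $e_M$ has finite order.

We have not treated even $N$, where property F is known from \cite{GN}, nor the separate result of \cite{GRR} on gaugings for $8\mid N$. When $4\mid N$ no single simple object generates the category, so a direct proof would need a version of Steps 1--4 with strands of several colors. It would be interesting to know whether such a version can reach all gaugings of pointed modular categories.

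\end{document}
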